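\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\ee}{\mathbf e}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\begin{center}
{\Large\bf Darboux multi-solitons as long-time limits of the discrete sine-Gordon equation on inhomogeneous and random lattices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give conditions on the lattice parameters under which every finite-energy solution of the discrete sine-Gordon equation converges uniformly to Darboux multi-solitons. No smallness, weighted decay or spectral assumption is made. For independent random parameters, with one compactly supported law in each direction, the answer is complete. Convergence holds almost surely unless the two laws coincide and are supported on at most three points, in which case it fails almost surely. For couplings at most one, convergence is equivalent to the divergence of an explicit series. We also determine the dynamics of degenerate solutions of every order on the homogeneous lattice.
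\end{abstract}

\noindent PACS: 02.30.Ik, 05.45.Yv

\section{Introduction}

Integrable lattice equations have large families of explicit solutions. They often remain integrable when each row and column of the lattice carries its own parameter. In a differential equation this freedom is only a change of coordinates. On a lattice it changes the dispersion from step to step, and so describes an inhomogeneous medium. One may then ask whether the explicit solutions still govern the long-time behaviour of all other solutions. This property is called soliton resolution.

The sine-Gordon (SG) equation $\alpha_{xt}=\gamma\sin\alpha$ is a natural setting for the question. Its fully discrete (dSG) version is due to Hirota \cite{Hi}; see also \cite{Or}. With variable parameters it describes discrete surfaces of constant negative curvature \cite{BP}. Hanif and Saleem \cite{HS} obtained the $N$-soliton solutions of the constant-coefficient equation as ratios of determinants, and left the dynamics of degenerate solutions open. Jordan-block solutions of related lattice equations appear in \cite{XZS}. Degenerate solitons of continuous equations are analysed in \cite{CCF,Sc}, and inverse scattering for related discrete equations is developed in \cite{BPPS,Bu}.

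Soliton resolution is known for the SG equation with generic data in weighted Sobolev spaces \cite{CLL}. For the focusing Ablowitz--Ladik lattice it is known for weighted data without spectral singularities \cite{Ya,CFW}. It has recently been proved for the Benjamin--Ono equation \cite{GGM}. These works concern constant coefficients and continuous time. We know of no such theorem for an inhomogeneous integrable lattice.

Here we show that the determinants of \cite{HS}, with their degenerate and infinite-order limits, describe all finite-energy solutions at large times on a wide class of lattices. Multiple eigenvalues, infinitely many eigenvalues and spectral singularities are allowed. We also identify exactly which independent random lattices have this property. The main difficulty is that such a lattice need not have a limiting dispersion relation, and no fixed bound on the number of stationary points is available. We use a Wronskian estimate that treats all stationary points together. The general idea of showing that limit points are reflectionless comes from Remling \cite{Re} and Kotani \cite{Ko}.

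Section 2 introduces the equation and its Jost solutions. Section 3 constructs the Darboux transformation. Section 4 proves the convergence theorem, and Section 5 applies it to random, monotone and homogeneous lattices. Section 6 concludes. Standard facts on bounded analytic and subharmonic functions may be found in \cite{Ga,Ra}.

\section{Discrete sine-Gordon equation and its linear system}

Fix $0<\kappa<1$ and parameters $p_n,q_m\in[\kappa,1/\kappa]$. With $\gamma_{n,m}=q_m/p_n$, the dSG equation is
\begin{equation}\label{dsg}
\sin\frac{\alpha_{n+1,m+1}-\alpha_{n+1,m}-\alpha_{n,m+1}+\alpha_{n,m}}4
=\gamma_{n,m}\sin\frac{\alpha_{n+1,m+1}+\alpha_{n+1,m}+\alpha_{n,m+1}+\alpha_{n,m}}4 .
\end{equation}
Fields take values in $\mathbb R/4\pi\mathbb Z$, and their convergence is understood there. The case $p_n=1$, $q_m=\gamma$ is that of \cite{HS}.

Write $v=(n,m)$. Let $R(\theta)$ be the rotation of the plane by $\theta$, and put $J=R(\pi/2)$, $D(z)=\diag(1,z)$, $\sigma=D(-1)$ and $\ee=(1,0)^T$. To the edges from $v$ to $v'=(n+1,m)$ and to $v'=(n,m+1)$ we attach, respectively,
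\begin{align}
L&=\frac{p_nR(2\theta)+\lambda\sigma}{p_n+\lambda}=R(\theta)D(z)R(\theta),
&\theta&=\frac{\alpha_{v'}-\alpha_v}4,&z&=\frac{p_n-\lambda}{p_n+\lambda},\label{L1}\\
L&=\frac{\lambda I+q_mR(2\theta)\sigma}{\lambda+q_m}=R(\theta)D(z)R(-\theta),
&\theta&=\frac{\alpha_{v'}+\alpha_v}4,&z&=\frac{\lambda-q_m}{\lambda+q_m}.\label{L2}
\end{align}
After clearing denominators in the zero curvature condition, the coefficients of $1$ and $\lambda^2$ agree identically, and that of $\lambda$ gives (\ref{dsg}). In the coordinates $X=\xi_1-i\xi_2$, $Y=\xi_1+i\xi_2$ of a vector $\xi$, these are the matrices of \cite{HS}, up to scalar factors and with variable parameters.

Define $\Psi_v$ by $\Psi_{v'}=L\Psi_v$ and $\Psi_0=I$. Put
\[
M(v,u)=\Psi_v\Psi_u^{-1},\qquad E_v=\det\Psi_v ,
\]
so that $E_{v'}=zE_v$. Each $L$ is contractive in $\HH=\{\re\lambda>0\}$ and unitary on its boundary. Values at $\lambda=0,\infty$ will mean limits along the positive axis.

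Initial data are given on the staircase $u_{2j}=(j,j)$, $u_{2j+1}=(j+1,j)$, and time is $m-n$. With $P=(\alpha_{n,m}+\alpha_{n+1,m+1})/4$ and $Q=(\alpha_{n+1,m}+\alpha_{n,m+1})/4$, equation (\ref{dsg}) reads
\[
(p_n+q_m)\cos P\sin Q=(p_n-q_m)\sin P\cos Q .
\]
So all data extend to a solution on $\mathbb Z^2$, uniquely if no $\gamma_{n,m}$ equals $1$. Our results hold for every extension. A solution has \emph{finite energy} if
\begin{equation}\label{energy}
\sum_j\Big[\sin^2\frac{\alpha_{u_{j+1}}+\alpha_{u_j}}4+\sin^2\frac{\alpha_{u_{j+1}}-\alpha_{u_j}}4\Big]<\infty .
\end{equation}
Equivalently, on each half of the staircase the data differ from $0$ or from $2\pi$ by an $\ell^2$ sequence. Adding $2\pi$ if necessary, we take the left limit to be $0$.

\subsection*{Jost solutions}

The following construction is a variable-parameter form of the $SU(2)$ nonlinear Fourier transform \cite{AMT}. Let $\lambda>0$, $\lambda_0\in\{0,\infty\}$ and $z_0=z(\lambda_0)=\pm1$. For real vectors $\xi,d$, let $t,t_0$ be their second components after the right-hand rotation in (\ref{L1}) or (\ref{L2}). Then
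\[
|L(\lambda)\xi-2L(\lambda_0)d|^2-|\xi-2d|^2
=-(1-z^2)t^2+4(1-zz_0)tt_0\le4t_0^2\,\frac{1-zz_0}{1+zz_0}.
\]
The last fraction is at most $\lambda/\kappa$ for $\lambda_0=0$, and at most $1/(\kappa\lambda)$ for $\lambda_0=\infty$. We have $L(\infty)\ee=\ee$ and $L(0)d_v=d_{v'}$, where $d_v=R(\alpha_v/2)\ee$. For these two choices of $d$, the values of $t_0^2$ are the two terms of (\ref{energy}).

Sum along an increasing path from $u$ to $v$ whose edges have total energy $\mathcal H$, starting with $\xi=d$. Using $\sqrt{1+4t}\le1+2t$, we find
\begin{equation}\label{path}
\ee^TM(v,u)\ee\ge1-\frac{2\mathcal H}{\kappa\lambda},\qquad
d_v^TM(v,u)d_u\ge1-\frac{2\mathcal H\lambda}{\kappa}.
\end{equation}
In the $H^2$ norm defined by harmonic measure at $\lambda=1$, it follows that
\[
\|M\ee-\ee\|^2=\|M^T\ee-\ee\|^2=2-2\ee^TM(1)\ee\le4\mathcal H/\kappa .
\]
The tails of (\ref{energy}) tend to zero and the matrices are unitary on the boundary. Hence
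\[
x_v=\lim_{j\to-\infty}M(v,u_j)\ee,\qquad y_v=J\lim_{j\to+\infty}M(u_j,v)^T\ee
\]
exist in $H^2$. They are real for $\lambda>0$, have length at most $1$ in $\HH$, and have length $1$ almost everywhere on the boundary. By $LJL^T=zJ$ and (\ref{path}), the matrix $\Phi_v=(x_v,y_v)$ satisfies
\begin{equation}\label{jost}
\Phi_vD(E_v)=\Psi_v\Phi_0,\qquad\Phi_v(\infty)=I,\qquad x_v(0)=R(\alpha_v/2)\ee .
\end{equation}
Its determinant $a=\lim_j\ee^TM(u_j,u_{-j})\ee$ does not depend on $v$, and
\begin{equation}\label{alow}
|a(\lambda)|\ge1-C\min(\lambda,1/\lambda)\qquad(\lambda>0).
\end{equation}

A holomorphic vector function with $|F|\le1$ in $\HH$ obeys $|F'|\le\sqrt{1-|F|^2}/(2\re\lambda)$. If $|F|$ also obeys the lower bound (\ref{alow}), integration gives
\begin{equation}\label{ends}
|F(\lambda)-F(0)|\le\sqrt{2C\lambda},\qquad|F(\lambda)-F(\infty)|\le\sqrt{2C/\lambda}\qquad(\lambda>0).
\end{equation}
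This applies to $x_v$ and $y_v$ uniformly in $v$, because $|a|\le|x_v||y_v|$.

\subsection*{Scattering data}

The zeros $\lambda_j$ of $a$ in $\HH$, with multiplicities $r_j$, are the \emph{eigenvalues}. Put $b_j=(\lambda-\lambda_j)/(\lambda+\bar\lambda_j)$. For $\lambda>0$ we have $1-|b_j|^2=4\lambda\re\lambda_j/|\lambda+\bar\lambda_j|^2$. Letting $\lambda\to0$ and $\lambda\to\infty$ in (\ref{alow}), we get by Fatou's lemma
\begin{equation}\label{bl}
\sum_jr_j\,(1+|\lambda_j|^{-2})\re\lambda_j<\infty .
\end{equation}
Conversely, (\ref{bl}) implies that $B=\prod b_j^{r_j}$ obeys a bound of the form (\ref{alow}).

We identify $\HH$ with the unit disc by $\zeta=(1-\lambda)/(1+\lambda)$, and write $\TT$ for the unit circle. The canonical factorization is
\begin{equation}\label{fact}
a=AB,\qquad A=\exp\Big(-\int_\TT\frac{\eta+\zeta}{\eta-\zeta}\,d\mu(\eta)\Big).
\end{equation}
Here $\mu\ge0$ is finite and symmetric under conjugation. It may have a singular part.

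For any holomorphic $F\not\equiv0$ with $|F|\le1$, write the least harmonic majorant of $\log|F|$ as $-\mathcal P[\mu_F]$, where $\mathcal P$ is the Poisson integral. Thus $\mu_a=\mu$. We shall need
\begin{equation}\label{mu0}
\mu_{x_0}=\mu_{y_0}=0 .
\end{equation}
Indeed, for $j<0$ the ratio $|x_0|/|x_{u_j}|$ lies between $1$ and the modulus of a finite Blaschke product. So the two functions have the same measure. Its mass is at most $-\log|x_{u_j}|$ at $\lambda=1$, which tends to $0$ by (\ref{path}). The argument for $y_0$ is the same.

As an example, let $\alpha_{0,0}=\varphi$ and let all other staircase values vanish. Multiplying the two nontrivial edge matrices gives, with $p=p_0$ and $q=q_{-1}$,
\begin{equation}\label{site}
a=\frac{\lambda^2+(p+q)\lambda\cos(\varphi/2)+pq}{(\lambda+p)(\lambda+q)} .
\end{equation}

\section{Darboux transformation}

We write the Darboux matrix as a Blaschke--Potapov product \cite{Po}, as in the dressing method \cite{ZS}. This form is stable under limits.

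\begin{lemma}\label{rigid}
Let $\Theta,\tilde\Theta$ be holomorphic contractive $2\times2$ matrices in $\HH$ whose determinants equal, up to sign, the same Blaschke product $B$. If $\tilde\Theta\Theta^{-1}$ is holomorphic, then it is constant.
\end{lemma}
\begin{proof}
The matrix $B\tilde\Theta\Theta^{-1}=\pm\tilde\Theta\operatorname{adj}\Theta$ is contractive. Division by $B$ preserves this bound. So the quotient is contractive with determinant $\pm1$, hence unitary at every point, hence constant.
\end{proof}

Take points $\lambda_j\in\HH$ with multiplicities $r_j$ satisfying (\ref{bl}). At each $\lambda_j$ prescribe holomorphic matrix germs $K_v^j$ such that $\det K_v^j$ has a zero of order exactly $r_j$, and $K_{v'}^jD(z)(K_v^j)^{-1}$ is holomorphic for every edge. We assume that these data are invariant under complex conjugation.

For the one-fold transformation, choose a unit vector $\xi$ in the kernel of $K_v^1(\lambda_1)$ and form
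\begin{equation}\label{one}
I-\frac{2\re\lambda_1}{\lambda+\bar\lambda_1}\,\xi\xi^* .
\end{equation}
This matrix is contractive with determinant $b_1$. Multiplying all germs on the right by its inverse keeps them holomorphic and lowers $r_1$ by one. We repeat the step until all zeros are used, placing each new factor on the left.

By (\ref{bl}) the product converges locally uniformly in $\HH$. It also converges on $[0,\infty]$, uniformly in $\lambda$ and $v$, since there a factor differs from $I$ by at most $2\re\lambda_j/|\lambda_j|$. The result is a contractive matrix $\Theta_v$ with
\begin{equation}\label{theta}
\det\Theta_v=B,\qquad\Theta_v(\infty)=I,\qquad K_v^j\Theta_v^{-1}\ \text{holomorphic and invertible at }\lambda_j .
\end{equation}
By Lemma \ref{rigid} it is unique, and therefore real for $\lambda>0$. Its columns obey (\ref{ends}). Define the transformed field by
\begin{equation}\label{beta}
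\Theta_v(0)\ee=R(\beta_v/2)\ee .
\end{equation}

To see that $\beta$ solves (\ref{dsg}), suppose first that $N=\sum r_j$ is finite. Then $\Theta_v(0)=R(\beta_v/2)\sigma^N$. The rational matrix $\tilde L=\Theta_{v'}D(z)\Theta_v^{-1}$ is holomorphic in $\HH$ by (\ref{theta}), is unitary on the boundary, and has determinant $z$. By Lemma \ref{rigid} it is a constant times one factor of the form (\ref{one}). Its numerator is thus linear in $\lambda$ and is determined by $\tilde L(0)$ and $\tilde L(\infty)$. These values are those of (\ref{L1})--(\ref{L2}) with $\beta$ in place of $\alpha$. The matrices $\tilde L$ have zero curvature by construction, so $\beta$ is a solution. For infinite $N$, the field $\beta$ is a uniform limit on $\mathbb Z^2$ of such solutions.

\subsection*{Determinant form}

Suppose that no $\lambda_j$ is a lattice parameter. Choose scalar germs $C_j$ with $C_j(\lambda_j)\ne0$, compatible with conjugation, and take
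\[
K_v^j=\begin{pmatrix}E_v&C_j\\0&(\lambda-\lambda_j)^{r_j}\end{pmatrix}.
\]
We denote the resulting solution by $\beta[C]$. The last condition in (\ref{theta}) now says that
\begin{equation}\label{ker}
\Theta_v\,(C_j,-E_v)^T=O\big((\lambda-\lambda_j)^{r_j}\big).
\end{equation}
The vector here has coordinates $X=C_j+iE_v$ and $Y=C_j-iE_v$.

For finite $N$, the matrix $\mathcal D=\prod(\lambda+\bar\lambda_j)^{r_j}\Theta_v$ is a monic polynomial of degree $N$. Reality and unitarity give $\mathcal D(-\lambda)=(-1)^NJ\mathcal D(\lambda)J^{-1}$. Its first row in the coordinates $X,Y$ is therefore
\[
\lambda^NX+t_1\lambda^{N-1}Y+t_2\lambda^{N-2}X+\cdots,\qquad t_N=e^{-i\beta_v/2}\prod\lambda_j^{r_j}.
\]
Let $\Delta(X,Y)$ be the $N\times N$ determinant with rows
\[
\partial_\lambda^k\big(\lambda^{N-1}X,\ \lambda^{N-2}Y,\ \lambda^{N-3}X,\ \dots\big)\big|_{\lambda=\lambda_j},\qquad0\le k<r_j .
\]
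Applying Cramer's rule to (\ref{ker}), we obtain
\begin{equation}\label{det}
\beta_v[C]=2i\ln\Big((-1)^N\frac{\Delta(X,Y)}{\Delta(Y,X)}\Big).
\end{equation}
The denominator never vanishes. A null vector would give a nonzero polynomial row of degree less than $N$, with the same parity, satisfying (\ref{ker}). Its product with $\mathcal D^{-1}$ would be regular at all $\pm\lambda_j$ and vanish at infinity, which is impossible. For simple eigenvalues and constant parameters, (\ref{det}) is the formula of \cite{HS}, up to the symmetry $\beta\mapsto2\pi-\beta$ when $N$ is odd.

\subsection*{The multi-solitons of a given solution}

Let $\alpha$ have finite energy. For a conjugation-symmetric Borel function $\chi:\TT\to[0,1]$, define $f_\chi$ as $A$ in (\ref{fact}) with $\chi\mu$ in place of $\mu$. Then $f_\chi f_{1-\chi}=A$, and $f_\chi$ equals $1$ at $\lambda=0,\infty$ by (\ref{alow}). The germs of
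\begin{equation}\label{K}
K_v=\big(x_v/f_\chi,\ y_v/f_{1-\chi}\big)
\end{equation}
at the eigenvalues satisfy our requirements, by (\ref{jost}). We call the resulting multi-soliton $\beta^\chi$.

If $\lambda_j$ is not a lattice parameter, all edge matrices are invertible there. Then $x_0$ and $y_0$ do not vanish at $\lambda_j$, and $y_0=c_jx_0+O((\lambda-\lambda_j)^{r_j})$ for a nonvanishing germ $c_j$. When this holds for every $j$,
\begin{equation}\label{shift}
\beta^\chi=\beta[C],\qquad C_j=c_j\,f_\chi/f_{1-\chi}.
\end{equation}
Thus $\chi$ changes only the phases of the solitons.

\section{Long-time behaviour}

The lattice enters through $\ell_v=\zeta\partial_\zeta\log E_v$. An edge with parameter $p$ contributes
\[
g(p,\lambda)=\frac{p(1-\lambda^2)}{p^2-\lambda^2},
\]
which is real on $\TT$ and has mean $1$ there. Fix a closed annulus $\mathcal A$ about $\TT$ that avoids the image of $\pm[\kappa,1/\kappa]$. Put
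\begin{equation}\label{S}
S_j=\ell_{(-j,j)}=\sum_{i=0}^{j-1}\big[g(q_i,\cdot)-g(p_{-i-1},\cdot)\big],\qquad
\tau_j=\max_\TT|S_j|,\qquad\tau_j^*=\max_{\mathcal A}|S_j| .
\end{equation}

We say that $\alpha$ \emph{resolves into solitons} if there are functions $\chi_v$ such that, for every fixed $w\in\mathbb Z^2$,
\begin{equation}\label{res}
\lim_{t\to+\infty}\ \sup_{m-n=t}\ \operatorname{dist}\big(\alpha_{v+w},\,\beta^{\chi_v}_{v+w}\big)=0 .
\end{equation}
So one exact multi-soliton approximates $\alpha$ on an arbitrarily large neighbourhood of each late point. If there are no eigenvalues, (\ref{res}) means that $\alpha$ tends to zero uniformly.

\begin{theorem}\label{main}
(a) Suppose that
\begin{equation}\label{hyp}
\tau_j\to\infty,\qquad\log\frac{\tau_j^*}{\tau_j}=o\Big(\frac{\log\tau_j}{\log\log\tau_j}\Big).
\end{equation}
Then every finite-energy solution resolves into solitons. The function $\chi_v$ can be taken equal to the indicator of $\{\ell_v>0\}$ outside a set $Z_v\subset\TT$, defined below, whose length tends to zero. If $\mu(Z_v)\to0$, in particular if $\mu$ is absolutely continuous, the indicator itself can be used.

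(b) If $\tau_j$ does not tend to infinity, there are solutions with arbitrarily small data, supported at one site, that do not resolve into solitons.
\end{theorem}

\subsection*{Proof of part (a)}

It suffices to show that every sequence of points $v$ with $m-n\to\infty$ has a subsequence on which the convergence holds for some $\chi_v$ of the stated form. One then chooses $\chi_v$ of that form to nearly minimize $\sum_w2^{-|w|}\operatorname{dist}(\alpha_{v+w},\beta^{\chi_v}_{v+w})$. We pass to subsequences freely. By Montel's theorem, $\Phi_v\to(x,y)$ locally uniformly, with $\det(x,y)=a$. The main task is to prove that $\mu_x+\mu_y=\mu$.

Write $\ell=\ell_v$, $T=\max_\TT|\ell|$ and $T^*=\max_{\mathcal A}|\ell|$. The mean of $\ell$ is $n+m$, so $|n+m|\le T$. Also $v$ is $|n+m|$ edges away from $(-j,j)$, where $j=\lfloor(m-n)/2\rfloor$. Hence $\tau_j\le CT$ and $T^*/T\le C\tau_j^*/\tau_j$. By (\ref{hyp}),
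\[
\Lambda:=\log T\to\infty,\qquad\nu:=1+\log(T^*/T)=o(\Lambda/\log\Lambda).
\]
We call $s=-\log|\zeta|$ the depth of $\zeta$, and write $\langle\cdot\rangle_s$ for the mean over the circle of depth $s$. Four scales will be used:
\[
\delta=T^{-1/3}\ \ll\ \rho=\Lambda^{-6}\ \ll\ r=\Lambda^{-3}\ \ll\ h=\frac{\log\Lambda}{\Lambda}.
\]
In this proof a prime means $\zeta\partial_\zeta$. From (\ref{fact}), at small depth $s$,
\begin{equation}\label{Abd}
|A|\ge e^{-C/s},\qquad|A'|+|a'|\le Cs^{-2}|A|,\qquad\langle\log|A|\rangle_s=-\mu(\TT).
\end{equation}

\medskip\noindent\emph{Step 1: the stationary points.}
The function $\log(T^*/|\ell|)$ is nonnegative and superharmonic in $\mathcal A$, and is at most $\nu$ at some point of $\TT$. Its Riesz decomposition shows that $\ell$ has at most $C\nu$ zeros $\zeta_i$ in a fixed smaller annulus. Subtract their Green functions and apply Harnack's inequality. On a fixed annulus $|s|\le s_0$ this gives
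\begin{equation}\label{ell}
\log|\ell|=\Lambda+\sum_i\log|\zeta-\zeta_i|+\psi,\qquad|\psi|+|\nabla\psi|\le C\nu .
\end{equation}
In particular, $\langle\log|\ell|\rangle_s=\Lambda+O(\nu)$, and this mean is $C\nu$-Lipschitz in $s$.

Let $Z_v$ be the set of points of $\TT$ within distance $r$ of a zero of $\ell$. Its length is $O(\nu r)=o(\Lambda^{-2})$. By (\ref{ell}),
\begin{equation}\label{bad}
\int_{Z_v}\Big(\Lambda+\big|\log|\ell(e^{-\delta}\eta)|\big|\Big)|d\eta|\le C\Lambda^{-2}(\Lambda+\nu\log\Lambda)\to0 .
\end{equation}
For $\eta\in\TT\setminus Z_v$, (\ref{ell}) gives $\log|\ell(\eta)|\ge\Lambda-C\nu\log\Lambda$, and $|\ell'/\ell|\le C\nu/r$ within distance $r/2$ of $\eta$. Hence, uniformly in such $\eta$,
\begin{equation}\label{good}
|\ell(\eta)|=T^{1-o(1)},\qquad\ell(\zeta)=(1+o(1))\ell(\eta)\quad\text{for }|\zeta-\eta|\le2\rho .
\end{equation}
Put $\TT^\pm=\{\eta\in\TT\setminus Z_v:\pm\ell(\eta)>0\}$.

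\medskip\noindent\emph{Step 2: estimates away from the stationary points.}
Solving (\ref{jost}) for $\Psi_v$ gives
\begin{equation}\label{FG}
a\Psi_v=F+E_vG,\qquad F=-x_v(Jy_0)^T,\quad G=y_v(Jx_0)^T .
\end{equation}
These matrices have rank at most one, with norms $|F|=|x_v||y_0|\le1$ and $|G|=|y_v||x_0|\le1$.

We use the following observation. Let a matrix $\Omega$ be holomorphic in a small disc of radius $\rho_1$ centred on $\TT$. Suppose that it is unitary on $\TT$ and that $\|\Omega\|\le e^k/|a|$ where $|\zeta|<1$, with $k\ge0$. Then, at depth $s>0$ in the concentric disc of radius $\rho_1/4$,
\begin{equation}\label{obs}
\log\|\Omega\|\le C(k+\rho_1^{-2})\,s/\rho_1 .
\end{equation}
Indeed, $\log^+\|\Omega\|$, replaced by zero for $|\zeta|\ge1$, is subharmonic. Since $\log|a|$ is area-integrable on the unit disc, the mean value inequality bounds this function by $C(k+\rho_1^{-2})$ on the disc of radius $\rho_1/2$. It vanishes on $\TT$, so comparison with harmonic measure gives (\ref{obs}).

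Let $\eta\in\TT^+$. Radial integration of (\ref{good}) gives $|E_v|\le\exp(-sT^{3/4})$ for $|\zeta-\eta|<\rho$ and $s>0$. By (\ref{FG}), $\|\Psi_v\|\le2/|a|$ there. At depths $\delta/2\le s\le2\delta$ within distance $\rho/4$ of $\eta$, (\ref{obs}) now gives $\|\Psi_v\|\le1+o(1)$, while (\ref{Abd}) gives $E_v/A=o(1)$. For $\eta\in\TT^-$ we argue with $\Psi_v/E_v$. In these regions, therefore,
\begin{equation}\label{small}
|F|\le(1+o(1))|A|\quad\text{near }\TT^+,\qquad|G|\le(1+o(1))|A|\quad\text{near }\TT^- .
\end{equation}

Let $\chi^\pm$ be weak-$*$ limits in $L^\infty(\mu)$ of the indicators of $\TT^\pm$. Bound $\log|F|$ at a fixed interior point by its Poisson integral over the circle of depth $\delta$. Use (\ref{small}) over the $\rho/8$-neighbourhood of $\TT^+$, and $|F|\le1$ elsewhere. At depth $\delta$, the Poisson kernel of a point of $\TT^+$ has all but $O(\delta/\rho)$ of its mass within $\rho/8$ of that point. Thus $\log|F|\le-\mathcal P[1_{\TT^+}\mu]+o(1)$. Passing to the limit, using (\ref{mu0}), and treating $G$ alike, we get
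\begin{equation}\label{sides}
\mu_x\ge\chi^+\mu,\qquad\mu_y\ge\chi^-\mu .
\end{equation}

\medskip\noindent\emph{Step 3: the Wronskian.}
A singular measure may keep positive mass on $Z_v$, so (\ref{sides}) is not enough. Regard $F$, $G$ and $H=a\Psi_v$ as vectors in $\mathbb C^4$. Since $E_v'=\ell E_v$,
\begin{equation}\label{W}
W:=H'\otimes G-(G'+\ell G)\otimes H=F'\otimes G-G'\otimes F-\ell\,G\otimes F .
\end{equation}
The second expression and Cauchy's estimate give
\begin{equation}\label{W1}
\big||W|-|\ell||F||G|\big|\le C/s\qquad(0<s\le s_0).
\end{equation}

We first bound $W/A$ crudely. On $\mathcal A$ we have $|E_v|\le e^{CT^*}$. So (\ref{obs}), with fixed $\rho_1$, gives $\|\Psi_v\|\le C$ for $0<s\le2/T^*$. At depth $1/T^*$, the first expression in (\ref{W}) and (\ref{Abd}) then give $|W|\le C(T^*)^2|A|$. At depth $s_0$, (\ref{W1}) gives $|W|\le CT^*|A|$. By the maximum principle, for large $T$,
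\begin{equation}\label{W2}
|W|\le T^3|A|\qquad(1/T^*\le s\le s_0).
\end{equation}

Next consider $e^{-\delta}\eta$ with $\eta\in\TT^+$. Cauchy's estimate for $F/A$, with (\ref{small}) and (\ref{Abd}), gives $|F'|\le C\delta^{-2}|A|$. For $\eta\in\TT^-$ the same holds for $G'$. Since $\delta^{-2}=T^{2/3}=o(|\ell|)$, the second expression in (\ref{W}) yields
\begin{equation}\label{W3}
|W|\le(1+o(1))|\ell||A|\qquad\text{at }e^{-\delta}\eta,\quad\eta\notin Z_v .
\end{equation}

The function $U=\log(|W|+T^{1/2}|A|)$ is subharmonic. Using (\ref{W3}) off $Z_v$, and (\ref{W2}) with (\ref{bad}) on $Z_v$, we obtain
\[
\langle U\rangle_\delta\le\langle\log|\ell|\rangle_\delta-\mu(\TT)+o(1).
\]
Also $\langle U\rangle_{s_0}\le\log T^*+C\le\langle\log|\ell|\rangle_\delta+C\nu$. The mean $\langle U\rangle_s$ is convex in $s$, and $\nu h\to0$. With the Lipschitz bound of Step 1, this gives
\[
\langle U\rangle_h\le\langle\log|\ell|\rangle_h-\mu(\TT)+o(1).
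\]
At depth $h$ we have $|A|\ge e^{-C/h}=T^{-o(1)}$. So $T^{1/2}|A|$ exceeds the error in (\ref{W1}), and $U\ge\log(|\ell||F||G|)$ on the whole circle. The terms in $\ell$ cancel, leaving
\[
\big\langle\log(|x_v||y_v||x_0||y_0|)\big\rangle_h\le-\mu(\TT)+o(1).
\]
These means decrease with depth. Hence the bound holds at any fixed depth $s>0$. On a circle free of zeros of $a$ we may pass to the limit in $v$. Letting $s\to0$ and using (\ref{mu0}), we find $\mu_x(\TT)+\mu_y(\TT)\ge\mu(\TT)$.

On the other hand, $|a|\le|x||y|$ gives $\mu_x+\mu_y\le\mu$. Together with (\ref{sides}), this proves
\begin{equation}\label{split}
\mu_x=\chi\mu,\qquad\mu_y=(1-\chi)\mu,\qquad\chi^+\le\chi\le1-\chi^-
\end{equation}
for a symmetric function $\chi$.

\medskip\noindent\emph{Step 4: identification of the limit.}
Write $\chi=\chi^++\vartheta(1-\chi^+-\chi^-)$ with a symmetric function $0\le\vartheta\le1$. Set $\chi_v=1_{\TT^+}+\vartheta1_{Z_v}$. Then $\chi_v\to\chi$ weak-$*$, so $f_{\chi_v}\to f_\chi$ locally uniformly. If $\mu(Z_v)\to0$, the values of $\chi_v$ on $Z_v$ do not matter.

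The matrices (\ref{K}), formed with $\chi_v$, tend to $K=(x/f_\chi,y/f_{1-\chi})$. By (\ref{split}) its columns have length at most $1$. Since $\det K=B$, they are orthonormal almost everywhere on $\TT$. Hence $K$ is contractive.

The corresponding Darboux matrices $\Theta_v$ tend, along a subsequence, to a contractive $\Theta$ with determinant $B$. The holomorphic matrices $K_v\Theta_v^{-1}$ converge away from the eigenvalues, and thus everywhere. By Lemma \ref{rigid}, $K\Theta^{-1}$ is constant. By (\ref{ends}), the values at $\lambda=0$ and $\lambda=\infty$ pass to the limit. The values at infinity give $K=\Theta$. The values at zero, with (\ref{jost}) and (\ref{beta}), give $\alpha_v-\beta_v^{\chi_v}\to0$.

Finally, fix $w$. At small depth $s$, the column lengths of $\Phi_{v+w}$ and $\Phi_v$ differ by factors between $e^{-C|w|s}$ and $e^{C|w|s}$. So every limit of $\Phi_{v+w}$ satisfies (\ref{split}) with the same $\chi$. The preceding argument then gives $\alpha_{v+w}-\beta_{v+w}^{\chi_v}\to0$. \qed

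\subsection*{Proof of part (b)}

Take the data (\ref{site}) with $0<\varphi<\pi$. There are no eigenvalues, and $|a|<1$ almost everywhere on $\TT$. Suppose that $\alpha$ tends to zero uniformly. Choose points $v=(-j,j)$, $j\to\infty$, with $\tau_j$ bounded. The functions $E_v$ are then equi-Lipschitz on $\TT$. Along a subsequence they converge uniformly there to a unimodular $E$, and $\Phi_v\to(x,y)$.

Expand $y_v$ in the orthonormal basis $x_v,J\bar x_v$ on $\TT$. With $b=x_0^*y_0$, (\ref{jost}) gives
\[
y_v=(b/E_v)\,x_v+aJ\bar x_v,\qquad|b|^2=1-|a|^2 .
\]
Taking weak $L^2$ limits, we get $y=(b/E)x+aJ\bar x$.

For fixed $k$, the matrix $M(v,v-(k,k))$ differs by $o(1)$ from $D(\prod z)$, where the product has $2k$ factors. At a fixed point of $\HH$ all $|z|$ are bounded by a constant less than $1$. As $k$ is arbitrary, the second component $x_2$ of $x$ vanishes. Using $M(v+(k,k),v)^T$ in the same way gives $y_1=0$. The limiting identity now yields $bx_1=0$. This contradicts $x_1y_2=a$ and $b\ne0$ almost everywhere. \qed

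\section{Explicit lattices and their dynamics}

\subsection*{Random lattices}

\begin{theorem}\label{random}
Let all parameters be independent, the $p_n$ with law $\pi_p$ and the $q_m$ with law $\pi_q$, both compactly supported in $(0,\infty)$. If $\pi_p=\pi_q$ and this law is supported on at most three points, then almost surely some finite-energy solution does not resolve into solitons. In every other case, almost surely all finite-energy solutions resolve into solitons.
\end{theorem}

\begin{proof}
A signed measure $\pi$ on $[\kappa,1/\kappa]$ is determined by $\int g(p,\cdot)\,d\pi(p)$ on $\TT$. Indeed, expansion at $\lambda=0$ recovers all the moments $\int p^{-2k-1}d\pi$.

If $\pi_p\ne\pi_q$, the summands in (\ref{S}) therefore have nonzero mean at some point of $\TT$. The law of large numbers gives $cj\le\tau_j\le\tau_j^*\le Cj$ for large $j$, so (\ref{hyp}) holds.

Suppose that the laws coincide and have at most three support points. For each point, count its occurrences among the $q_i$ minus those among the $p_{-i-1}$. These counts form a centred random walk with bounded steps on a lattice of rank at most two. It is recurrent \cite{Sp}. Hence $S_j\equiv0$ infinitely often, and Theorem \ref{main}(b) applies.

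Suppose finally that the common law has at least four support points. The functions $g(p,\cdot)$ for distinct $p$ are linearly independent. So the values of $S_j$ at three suitable points of $\TT$ form a centred walk $\xi_j$ with bounded steps that span $\mathbb R^3$. Esseen's concentration inequality \cite{Es} gives
\[
\Pr(|\xi_j|\le t)\le Ct^3j^{-3/2}\qquad(t\ge1).
\]
We use the occupation-time argument for the Dvoretzky--Erd\H os rate of escape \cite{DE}. Let $k$ be large and $t=\sqrt k/\log^2k$. By Kolmogorov's inequality, a walk in the ball of radius $t$ stays in the ball of radius $2t$ for $ct^2$ steps with probability at least $1/2$. The expected time in the larger ball during $[k,3k]$ is at most $Ct^3k^{-1/2}$. Thus the probability of visiting the smaller ball during $[k,2k]$ is at most $C/\log^2k$. This is summable over dyadic $k$, so almost surely $\tau_j\ge c\sqrt j/\log^2j$ for large $j$.

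The function $S_j$ is $Cj$-Lipschitz on $\mathcal A$. Hoeffding's inequality on a $1/j$-net and the Borel--Cantelli lemma give $\tau_j^*\le C\sqrt j\log j$ for large $j$. Hence $\log(\tau_j^*/\tau_j)=O(\log\log j)$, and (\ref{hyp}) holds.
\end{proof}

\subsection*{Couplings at most one}

Suppose that $\gamma_{n,m}\le1$ everywhere. The function $g$ is Lipschitz in $p$ on $\mathcal A$, and $g(p,\infty)=p$. So both $\tau_j$ and $\tau_j^*$ are comparable to $\sum_{i<j}(p_{-i-1}-q_i)$. Theorem \ref{main} gives the following criterion.

\begin{theorem}
If $\gamma_{n,m}\le1$ for all $n,m$, then every finite-energy solution resolves into solitons if and only if
\[
\sum_{i\ge0}(1-\gamma_{-i-1,\,i})=\infty .
\]
\end{theorem}

For example, take $p_n=1$ and $q_m=1-(|m|+2)^{-c}$ with $c>0$. Resolution holds exactly when $c\le1$.

\subsection*{The homogeneous lattice and degenerate solutions}

Let $p_n=1$ and $q_m=\gamma\ne1$. Then $S_j=jS_1$ with $S_1\not\equiv0$, so every finite-energy solution resolves into solitons. We can describe the limit more explicitly. Write $E_v=z_1^nz_2^m$, where $z_1=(1-\lambda)/(1+\lambda)$ and $z_2=(\lambda-\gamma)/(\lambda+\gamma)$. For $\lambda_j\notin\{1,\gamma\}$ put
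\[
V_j=\frac{\log|z_2(\lambda_j)|}{\log|z_1(\lambda_j)|},\qquad
\omega_j=-\partial_\lambda\log E_v(\lambda_j)=\frac{2n}{1-\lambda_j^2}+\frac{2m\gamma}{\gamma^2-\lambda_j^2}.
\]

In the direction $n/m\to-V_j$, the ratio $\omega_j/m$ has a nonzero limit. To see this, let $\phi=\log z_2-V_j\log z_1$. Its critical points solve $\gamma(1-\lambda^2)=V_j(\gamma^2-\lambda^2)$. So there is at most one in $\HH$, and it is real and not between $\gamma$ and $1$. Now $\re\phi$ vanishes at $0$, $\lambda_j$ and $\infty$. If $\lambda_j$ were critical, Rolle's theorem would give a second critical point.

Consider any solution $\beta[C]$ along a sequence with $m-n\to\infty$. We may assume that $v/|v|$ converges and that $\Theta_v\to\Theta$. Put $\epsilon=\lambda-\lambda_j$. By (\ref{ker}), the rows $(P,Q)$ of $\Theta_v$ satisfy
\[
Q\equiv(C_j/E_v)P\pmod{\epsilon^{r_j}} .
\]
Modulo $\epsilon^{r_j}$, such pairs form a space of dimension $r_j$ that is closed under multiplication by $\epsilon$. Along a subsequence it tends to a space $\mathcal M_j$ with the same properties, which contains the rows of $\Theta$.

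If the limiting direction is not $n=-V_jm$, then $E_v(\lambda_j)$ is exponentially small or large. The Taylor coefficients of $(E_v/E_v(\lambda_j))^{\pm1}$ grow only polynomially. So $\mathcal M_j$ is $\{P\equiv0\}$ or $\{Q\equiv0\}$, respectively.

In the direction $n=-V_jm$, the germ $C_j/E_v$, divided by its value at $\lambda_j$, tends coefficientwise to $e^t$ in the variable $t=\omega_j\epsilon$. Let $k+l=r_j-1$. The $[l/k]$ Pad\'e approximant of $e^t$ is nondegenerate, and the ratio of the leading coefficients of its numerator and denominator is $(-1)^kk!/l!$ \cite{BG}. Our space therefore contains the pairs
\[
\big(\epsilon^k+o(1),\ \eta_k(\epsilon^l+o(1))\big),\qquad
\eta_k=(-1)^k\frac{k!}{l!}\,\omega_j^{\,l-k}\,\frac{C_j(\lambda_j)}{E_v(\lambda_j)} .
\]
Since $\eta_{k+1}/\eta_k\to0$, along a subsequence there is a $k$ such that the earlier $\eta$'s tend to infinity, the later ones tend to zero, and $\eta_k\to\eta_*\in\mathbb C\cup\{\infty\}$. Counting dimensions, $\mathcal M_j$ is generated by
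\[
(\epsilon^k,\eta_*\epsilon^l),\qquad(\epsilon^{k+1},0),\qquad(0,\epsilon^{l+1}),
\]
where the first pair means $(0,\epsilon^l)$ if $\eta_*=\infty$.

Call $j$ \emph{active} if $\eta_*\ne0,\infty$. This happens precisely within bounded distance of one of the $r_j$ curves
\begin{equation}\label{traj}
n=-V_jm+\frac{(r_j-1-2k)\log m}{\log|z_1(\lambda_j)|},\qquad k=0,\dots,r_j-1 .
\end{equation}
Let $k_i,l_i\le r_i$ be the largest powers of $\lambda-\lambda_i$ dividing all first and all second components in $\mathcal M_i$. Then
\[
\Theta=\tilde\Theta\diag\Big(\prod b_i^{k_i},\prod b_i^{l_i}\Big).
\]
The columns of $\tilde\Theta$ have length at most $1$, and its determinant is the product of the active $b_j$. As in Step 4, it is contractive. So it is the Darboux matrix with the active eigenvalues, all simple, and with $C_j/E_v$ replaced by the limit of
\begin{equation}\label{eff}
\mathcal E_{j,k}=(-1)^k\frac{k!}{(r_j-1-k)!}\,(2\omega_j\re\lambda_j)^{r_j-1-2k}\,
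\frac{C_j(\lambda_j)}{E_v(\lambda_j)}\prod_{i\ne j}b_i(\lambda_j)^{k_i-l_i}.
\end{equation}
Here $k_i-l_i=r_i\operatorname{sgn}(V_i-V_j)$ if $V_i\ne V_j$, and $k_i-l_i=2k+1-r_j$ if $\lambda_i=\bar\lambda_j$.

By (\ref{ends}), $\beta_v$ tends modulo $2\pi$ to the value (\ref{det}) for these simple eigenvalues. With no active eigenvalue this is $0$. With one real eigenvalue, or one conjugate pair, it is the kink or the breather
\[
4\arctan\mathcal E_{j,k},\qquad
4\arctan\Big(\frac{\re\lambda_j}{\im\lambda_j}\,\frac{2\im\mathcal E_{j,k}}{1+|\mathcal E_{j,k}|^2}\Big).
\]
Thus an eigenvalue of order $r_j$ produces $r_j$ solitons on the curves (\ref{traj}), with phases (\ref{eff}). This is the lattice counterpart of the logarithmic separation in \cite{CCF,Sc}, and it answers the question of \cite{HS} for the fully discrete equation.

The computation gives the same limit if the germs $C_j$ vary along the sequence, provided that they converge for the eigenvalues of the limiting direction, and otherwise stay bounded together with their inverses. Now $\ell_v=n+mg(\gamma,\cdot)$ has at most two zeros, so $\mu(Z_v)\to0$ when $\mu$ has no atoms. In the direction $n=-V_jm$, the indicator of $\{\ell_v>0\}$ then tends $\mu$-almost everywhere to the indicator $\chi_j$ of $\{g(\gamma,\cdot)>V_j\}$. Theorem \ref{main} and (\ref{shift}) give a single limiting solution.

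\begin{theorem}
Let $p_n=1$ and $q_m=\gamma\ne1$. Let $\alpha$ have finite energy, suppose that $1$ and $\gamma$ are not eigenvalues, and suppose that $\mu$ has no atoms. Put $C_j=c_jf_{\chi_j}/f_{1-\chi_j}$. Then $\alpha-\beta[C]\to0$ uniformly as $m-n\to+\infty$.
\end{theorem}

For the one-site data (\ref{site}) with $0<\gamma<1$, define $\varphi_*\in(\pi,2\pi)$ by $\cos(\varphi_*/2)=-2\sqrt\gamma/(1+\gamma)$. The outcomes are as follows.
\begin{itemize}
\item For $0<\varphi\le\pi$ the solution decays. This includes $\varphi=\pi$, where $a$ vanishes on the imaginary axis.
\item For $\pi<\varphi<\varphi_*$ it tends to one breather, located near $n+m=0$.
\item For $\varphi=\varphi_*$ there is a double eigenvalue $\sqrt\gamma$. A kink and an antikink separate logarithmically.
\item For $\varphi_*<\varphi<2\pi$ two solitons of kink type separate linearly.
\end{itemize}

\section{Conclusions}

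Under condition (\ref{hyp}), Darboux multi-solitons describe every finite-energy solution of the dSG equation at large times. This gives necessary and sufficient conditions for soliton resolution on independent random lattices and on lattices with couplings at most one. On the homogeneous lattice we also obtained the trajectories and phases of degenerate kinks and breathers of every order.

The convergence is uniform, but the proof gives no rate and does not describe the decaying radiation. When $\mu$ keeps positive mass on $Z_v$, that part of the phase shift is not given by a formula. Lattices with $\tau_j\to\infty$ that violate the second condition in (\ref{hyp}) remain undecided.

\end{document}
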